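\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sign conditions for injectivity of generalized polynomial maps:\\
a short proof via graphs of monomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller, Feliu, Regensburger, Conradi, Shiu, and Dickenstein showed that
injectivity of a family of generalized polynomial maps, with respect to an
arbitrary subset, is equivalent to each of three conditions, concerning
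Jacobian matrices, scaled matrix products, and sign vectors.
We give a short proof of their theorem in full generality.
After passing to the graphs of the underlying monomial maps, all four
statements say that one linear subspace and one fixed set have no common
sign vector. The proof uses only rescaling of coordinates, the chain rule,
and the fact that $\e^t-1$ has the sign of $t$.
\end{abstract}

\section{Introduction}

Models of interacting species often have a known algebraic form but unknown
positive parameters. Multiple steady states are excluded in such a model if
the map that defines it is injective, on the relevant sets, whatever the
parameters are. For polynomial maps with real exponents, M\"uller, Feliu,
Regensburger, Conradi, Shiu, and Dickenstein~\cite{MFRCSD} characterized this
property by sign vectors. They applied their result to chemical reaction
networks and to a partial multivariate form of Descartes' rule of signs.

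The purpose of this note is to prove their main theorem by a single argument.
We recall the theorem in Subsection~\ref{subsec:statement} and compare the
argument with earlier ones in Subsection~\ref{subsec:earlier}.

\subsection{Statement of the main theorem} \label{subsec:statement}

We keep the terminology of~\cite{MFRCSD}. In particular, $\RR_+$ is the set of
strictly positive reals. For matrices $A\in\RR^{m\times r}$ and
$B=(b_{ji})\in\RR^{r\times n}$ and vectors $\kappa\in\RR^r_+$ and
$\lambda,x\in\RR^n_+$, put
\[
A_\kappa=A\diag(\kappa),\qquad B_\lambda=B\diag(\lambda),\qquad
(x^B)_j=\prod_{i=1}^n x_i^{b_{ji}}\quad (j=1,\dots,r).
\]

\begin{definition}
The \emph{generalized polynomial map} with data $A,B,\kappa$ is
\[
f_\kappa\colon\RR^n_+\to\RR^m,\qquad f_\kappa(x)=A_\kappa\,x^B .
\]
For $S\subseteq\RR^n$, let $S^*=S\setminus\{0\}$. The map $f_\kappa$ is
\emph{injective with respect to $S$} if $f_\kappa(x)\neq f_\kappa(y)$ whenever
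$x,y\in\RR^n_+$ and $x-y\in S^*$.
\end{definition}

\begin{definition}
The \emph{sign vector} $\sigma(v)\in\{-,0,+\}^N$ of $v\in\RR^N$ lists the signs
of the coordinates of $v$. For $X\subseteq\RR^N$, let
\[
\sigma(X)=\{\sigma(v)\mid v\in X\},\qquad
\Sigma(X)=\{u\in\RR^N\mid\sigma(u)\in\sigma(X)\}.
\]
\end{definition}

We write $J_h(x)$ for the Jacobian matrix of a map $h$ at $x$.

\begin{theorem}[{\cite[Theorem~1.4]{MFRCSD}}] \label{thm:main}
For any $A\in\RR^{m\times r}$, any $B\in\RR^{r\times n}$, and any subset
$S\subseteq\RR^n$, these four statements are equivalent:
\begin{itemize}
\item[(inj)] For every $\kappa\in\RR^r_+$, the map $f_\kappa$ is injective
with respect to $S$.
\item[(jac)] For every $\kappa\in\RR^r_+$ and $x\in\RR^n_+$, one has
$\ker(J_{f_\kappa}(x))\cap S^*=\emptyset$.
\item[(lin)] For every $\kappa\in\RR^r_+$ and $\lambda\in\RR^n_+$, one has
$\ker(A_\kappa B_\lambda)\cap S^*=\emptyset$.
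\item[(sig)] $\sigma(\ker(A))\cap\sigma(B(\Sigma(S^*)))=\emptyset$.
\end{itemize}
\end{theorem}

The idea of our proof is to treat the variables and the parameters together.
The graphs of the maps $x\mapsto\diag(\kappa)\,x^B$ fill the positive orthant
of $\RR^{n+r}$, one graph through each point. Choosing both a point and a
parameter vector therefore amounts to choosing one arbitrary positive vector.
Statement (inj) concerns the chords of these graphs, and (jac) concerns their
tangent vectors. The free positive vector scales both, so only their signs
matter.

\subsection{Earlier proofs and ideas from chemical reaction networks}
\label{subsec:earlier}

The Jacobian criterion originates with Craciun and Feinberg~\cite{CF}, who
treated fully open mass-action networks. Craciun, Garc\'ia-Puente, and
Sottile~\cite{CGS} gave an elementary proof of this unrestricted case.
Versions for cosets of a subspace appear in~\cite{FW,Gnacadja,WF,BP}.
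Using the logarithmic ratio of two positive vectors as the unknown is an older
device, found in the work of Feinberg~\cite{Feinberg}.

The proof of Theorem~\ref{thm:main} in~\cite{MFRCSD} follows the factorization
of $f_\kappa$ into a monomial map and a linear map. It establishes three
equivalences separately, through six auxiliary results (Lemmas 2.1, 2.3, 2.4,
2.7 and Propositions 2.2, 2.6 there). It determines the set of all
$\ln x-\ln y$ with $x-y\in S$, then the sign vectors of the corresponding
differences $x^B-y^B$, then the effect of $\kappa$, and finally the set of all
Jacobian matrices. Feliu, M\"uller, and
Regensburger~\cite[Section~3.2]{FMR} later derived (inj) $\Leftrightarrow$
(sig), for subspaces $S$, within a general theory of classes of matrices.
Their derivation takes the description of the sign vectors of $x^B-y^B$
from~\cite[Lemma~2.4]{MFRCSD}.

The closest predecessor of our argument is a result of M\"uller and
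Regensburger \cite[Proposition~3.1]{MR} on the uniqueness of complex balancing
equilibria. Its proof rescales a difference of exponentials by a free positive
vector, and Lemma~\ref{lem:scale} below is that observation. Carrying linear
functions of $x$ along with $f_\kappa$ is also standard, in the form of
conservation laws~\cite{FW,WF}. Our contribution is to apply the rescaling to
the graphs in $\RR^{n+r}$, where one use of it gives the whole theorem. To our
knowledge, the theorem has not been proved in this way before. None of the
intermediate sets above has to be determined, the signs in $\RR^n$ and in
$\RR^r$ need no separate treatment, and the same identity serves for both
(inj) and (jac).

\paragraph{Outline of the paper.}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, which
relies on none of the results cited above. In Section~\ref{sec:app}, we use the
same construction to turn injectivity with respect to a subspace into
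unrestricted injectivity.

\section{Sign conditions for injectivity} \label{sec:proof}

\subsection{Notation}

The symbol $\circ$ denotes the coordinatewise product, and $\one$ is the
vector of ones. Exponentials $\e^v$ and inverses $\lambda^{-1}$ are also taken
coordinatewise. Thus $f_\kappa(x)=A(\kappa\circ x^B)$. Vectors in $\RR^{n+r}$
are written as pairs, with first block in $\RR^n$ and second block in $\RR^r$.

\subsection{Families of graphs of monomial maps}

We need one observation about signs.

\begin{lemma} \label{lem:scale}
For $w\in\RR^N$ and $T\subseteq\RR^N$, these statements are equivalent:
\begin{enumerate}[(i)]
\item $\sigma(w)\in\sigma(T)$.
\item $c\circ w\in T$ for some $c\in\RR^N_+$.
\item $c\circ(\e^w-\one)\in T$ for some $c\in\RR^N_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $c$ runs through $\RR^N_+$, the product $c\circ w$ runs through all vectors
with sign vector $\sigma(w)$. So does $c\circ(\e^w-\one)$, since
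$\sigma(\e^w-\one)=\sigma(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
T=S^*\times\ker(A)\subseteq\RR^{n+r},\qquad
g_\kappa(x)=(x,\;\kappa\circ x^B).
\]
Every $c\in\RR^{n+r}_+$ has the form $c=g_\kappa(y)$: its first block
determines $y\in\RR^n_+$, and its second block then determines
$\kappa\in\RR^r_+$. For $u\in\RR^n$, we write $w=(u,Bu)$ throughout. Since
$(y\circ\e^u)^B=y^B\circ\e^{Bu}$, we have
\begin{equation} \label{eq:key}
g_\kappa(y\circ\e^u)=c\circ\e^w,\qquad\text{where } c=g_\kappa(y).
\end{equation}
We now negate each of the four statements.

\smallskip\noindent
\emph{(sig) fails} if and only if some $u$ satisfies
$\sigma(u)\in\sigma(S^*)$ and $\sigma(Bu)\in\sigma(\ker(A))$, that is,
$\sigma(w)\in\sigma(T)$.

\smallskip\noindent
\emph{(lin) fails} if and only if $(z,\,\kappa\circ B(\lambda\circ z))\in T$
for some $\kappa,\lambda,z$. Write $z=\lambda^{-1}\circ u$. The vector becomes
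$c\circ w$, with $c=(\lambda^{-1},\kappa)$.

\smallskip\noindent
\emph{(inj) fails} if and only if $g_\kappa(x)-g_\kappa(y)\in T$ for some
$\kappa,x,y$, because the first block is $x-y$, and $A$ maps the second block
to $f_\kappa(x)-f_\kappa(y)$. Write $x=y\circ\e^u$. By~\eqref{eq:key}, the
vector becomes $c\circ(\e^w-\one)$, with $c=g_\kappa(y)$.

\smallskip\noindent
\emph{(jac) fails} if and only if $J_{g_\kappa}(y)\,z\in T$ for some
$\kappa,y,z$, because the first block is $z$, and $A$ maps the second block to
$J_{f_\kappa}(y)\,z$. Write $z=y\circ u$. By the chain rule
and~\eqref{eq:key}, the vector is the derivative at $t=0$ of
$g_\kappa(y\circ\e^{tu})=c\circ\e^{tw}$. This is $c\circ w$, with
$c=g_\kappa(y)$.

\smallskip
In each of the three substitutions, $(c,u)$ ranges over all of
$\RR^{n+r}_+\times\RR^n$. Hence, by Lemma~\ref{lem:scale}, each of the four
statements fails if and only if $\sigma(u,Bu)\in\sigma(T)$ for some
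$u\in\RR^n$.
\end{proof}

\begin{remark}
The proof is constructive. Suppose that $w=(u,Bu)$ and $v\in T$ have the same
sign vector. Put $c_i=v_i/(\e^{w_i}-1)$ if $w_i\neq0$, and $c_i=1$ otherwise.
If $c=g_\kappa(y)$, then the points $y$ and $y\circ\e^u$ violate (inj) for this
$\kappa$. In the first $n$ coordinates, this recovers the formula used
in~\cite[Lemma~2.3]{MFRCSD}.
\end{remark}

\section{Application to vector subspaces} \label{sec:app}

For reaction networks, $S$ is a vector subspace. In this case, the nested
expression in (sig) can be replaced by a comparison of two subspaces.

\begin{corollary} \label{cor:subspace}
Let $A\in\RR^{m\times r}$, $B\in\RR^{r\times n}$, and $S=\ker(Z)$ with
$Z\in\RR^{k\times n}$. Form the block matrices
\[
\widehat A=\begin{pmatrix}Z&0\\0&A\end{pmatrix},\qquad
\widehat B=\begin{pmatrix}I_n\\B\end{pmatrix}.
\]
These statements are equivalent:
\begin{enumerate}[(i)]
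\item For every $\kappa\in\RR^r_+$, the map $f_\kappa$ is injective with
respect to $S$.
\item $\sigma(\ker(\widehat A))\cap\sigma(\im(\widehat B))=\{0\}$.
\item For every $c\in\RR^{n+r}_+$, the map
$x\mapsto\widehat A_c\,x^{\widehat B}$ is injective on $\RR^n_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\ker(\widehat A)=S\times\ker(A)$, and $\widehat Bu=(u,Bu)$ is nonzero
exactly when $u$ is. So (ii) says that no $u\neq0$ satisfies both
$\sigma(u)\in\sigma(S)$ and $\sigma(Bu)\in\sigma(\ker(A))$. This is condition
(sig) for the data $A,B,S$, and it is also condition (sig) for the data
$\widehat A,\widehat B,\RR^n$. Apply Theorem~\ref{thm:main} to each.
\end{proof}

Consequently, the methods for finding a common nonzero sign vector of two
subspaces, discussed in~\cite[Section~4]{MFRCSD} for unrestricted injectivity,
also decide injectivity with respect to a subspace.

\end{document}
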